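\documentclass[1p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{L\'EVY OPERATORS ON AN INTERVAL WITH GENERAL BOUNDARY CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all boundary conditions under which the generator of a L\'evy process, acting on functions on a bounded interval that are continued by constants, generates a Feller semigroup. The L\'evy process is arbitrary. The conditions have the form found by Feller and Wentzell for diffusions, with a boundary derivative adapted to the process. We give a criterion for the convergence of finite state approximations, which is also necessary when the process is regular for both half-lines, and we treat the forward equation in $L_1$. This extends the known results on killing, reflecting and fast-forwarding one-sided processes. In particular, two-sided fractional diffusion equations are well-posed under any combination of Dirichlet, no-flux and reflecting conditions.
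\end{abstract}
\end{frontmatter}

\section{Introduction}

A L\'evy process confined to an interval is governed by a non-local operator together with a rule for what happens at the endpoints. For diffusions all such rules have been known since the work of Feller \cite{Feller} and Wentzell \cite{Wentzell}. Baeumer, Kov\'acs and Sankaranarayanan \cite{BKS} treated the spectrally positive stable process under six combinations of killing, reflecting and fast-forwarding. They proved well-posedness in $C_0$ and $L_1$, convergence of Gr\"unwald approximations, and convergence of the associated processes. Baeumer, Kov\'acs and Toniazzi \cite{BKT1,BKT2} extended the six cases to recurrent spectrally positive L\'evy processes of unbounded variation without Gaussian part. They point out that a classification like Feller's is missing, and they name transient processes, Robin conditions and two-sided stable processes as further goals.

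In this article we give the classification for every L\'evy process and decide which finite state approximations converge. The backward operators of \cite{BKS,BKT1} are inverted by Volterra integrals, which are not available when there are jumps in both directions. We use instead the process reflected at both endpoints. A coupling of two of its paths shows that every function in the maximal domain has a boundary derivative, and the same estimate holds uniformly for lattice approximations.

The form of the boundary conditions and the resolvent ansatz are Feller's, and the compactness argument in Section \ref{sec:complete} is Wentzell's. Extensions of a Markov process at a boundary point are described through excursions in \cite{Ito,Rogers}; see \cite{Yano} for diffusions on an interval. Boundary ratio limits related to our derivative appear in \cite{CD}. Generators of reflected stable processes on a half-line were studied in \cite{BDP,PS,BKMSS}, and boundary conditions for two-sided fractional diffusion were proposed and studied numerically in \cite{KSM}. For Brownian motion, random walk approximations of general boundary conditions are given in \cite{EFJP,LW}; see also the survey \cite{Pilipenko}.

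Our operator, like those of \cite{BKS,BKT1}, records which endpoint a jump has crossed but not the overshoot. Return rules that depend on the overshoot, such as those of \cite{BK} or the fast-forwarding of a two-sided process, lead to other operators and are not treated here.

\subsection{Preliminaries and notation for stochastic processes}

Let $I=[-1,1]$. If $\Omega\subset I$ is obtained by removing endpoints, $C_0(\Omega)$ consists of the $f\in C(I)$ that vanish on $I\setminus\Omega$, with the supremum norm $\|\cdot\|$. A \emph{Feller semigroup} is a positive, strongly continuous contraction semigroup on such a space. We identify positive operators $S$ with kernels, write $\varphi S$ for their action on a measure $\varphi$, and identify $L_1(I)$ with the absolutely continuous measures.

Let $Y$ be a real L\'evy process with $Y_0=0$ and generator $L$, and let $\zeta$ be an independent exponential time of mean one. For $x\in I$ let $V^x=x+Y+\ell_{-1}-\ell_1$ be the two-sided Skorokhod reflection in $I$; here $\ell_z$ is non-decreasing and grows only when $V^x=z$. We use the following properties \cite{KLRS}.
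\begin{itemize}
\item $V^x=x+Y$ until $x+Y$ leaves $I$, and at that time $V^x$ is at the endpoint that was crossed.
\item For $x\le y$ we have $0\le V^y-V^x\le y-x$, and paths that meet coincide afterwards.
\item The map $(x,Y)\mapsto V^x$ is continuous in the Skorokhod topology.
\end{itemize}
Thus $V$ is a Feller process on $I$. We write $R_\lambda$ for its resolvent and $\E^x$ for expectation given $V_0=x$.

An endpoint $z\in\{-1,1\}$ is \emph{active} if $\sup_{s\le t}zY_s>0$ almost surely for every $t>0$. Let $B$ be the set of active endpoints. If $Y$ has unbounded variation then $B=\{-1,1\}$ \cite[Theorem 6.5]{Kyp}, and $B$ is empty exactly when $Y$ is compound Poisson. For $z\in B$ and $\lambda>0$ put
\[
\sigma_z=\inf\{t\ge0:V_t=z\},\qquad k_{\lambda,z}(x)=\E^xe^{-\lambda\sigma_z},\qquad k_z=k_{1,z},\qquad e_z=1-k_z .
\]
Then $e_z(z)=0$ and $e_z>0$ elsewhere.

\subsection{Preliminaries for L\'evy operators on bounded domains}

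For bounded Borel $F$ on $\R$, $LF$ is the distribution $\varphi\mapsto\int F\,L^*\varphi$, where $L^*$ generates $-Y$. For $f\in C(I)$ let $\tilde f$ be the extension by $f(-1)$ to the left and by $f(1)$ to the right.

\begin{definition}
The domain $\D(A)$ consists of those $f\in C(I)$ for which $L\tilde f=g$ in $(-1,1)$ for some $g\in C(I)$. We set $Af=g$.
\end{definition}

For the spectrally positive stable process, $A$ is the mixed Caputo derivative $\partial_-^\alpha$ of \cite{BKS} on its maximal domain. The space $\mathcal C$ of smooth functions on $I$ that are constant near each endpoint lies in $\D(A)$, and $\mathcal C\cap C_0(\Omega)$ is dense in $C_0(\Omega)$.

Given an open set $U$ and $x\in U$, call a bounded stopping time $\tau$ \emph{interior} if $x+Y_t$ stays in a fixed compact subset of $U$ for $t<\tau$.

\begin{lemma}\label{lem:dynkin}
Let $F$ and $g$ be bounded Borel functions on $\R$ and $U$, respectively.
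\begin{enumerate}
\item[(i)] If $F,g$ are continuous and $LF=g$ in $U$, then for $x\in U$ and interior $\tau$,
$\E F(x+Y_\tau)-F(x)=\E\int_0^\tau g(x+Y_t)\,\dd t$.
\item[(ii)] Let $\lambda\ge0$. If
$F(x)=\E\big[e^{-\lambda\tau}F(x+Y_\tau)+\int_0^\tau e^{-\lambda t}g(x+Y_t)\,\dd t\big]$
for all $x\in U$ and all interior $\tau$, then $\lambda F-LF=g$ in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Dynkin's formula to mollifications of $F$ and pass to the limit. For (ii), let $\varphi\in C_c^\infty(U)$ and $F_\varphi(y)=\int F(x+y)\varphi(x)\,\dd x$, and define $g_\varphi$ likewise for small $y$. Then $F_\varphi$ is smooth with bounded derivatives and $g_\varphi$ is continuous. Let $\tau$ be the minimum of $t$ and the exit time of $Y$ from a small interval about $0$. Integrating the hypothesis against $\varphi$ and using Dynkin's formula gives
\[
\E\int_0^\tau e^{-\lambda s}(LF_\varphi-\lambda F_\varphi+g_\varphi)(Y_s)\,\dd s=0 .
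\]
Divide by $t$ and let $t\to0$. The integrand vanishes at $s=0$, which is the claim.
\end{proof}

\section{The main results}

\subsection{Boundary conditions for L\'evy operators}

We show in Section \ref{sec:domain} that for every $f\in\D(A)$ and $z\in B$ the quotient
\[
Q_zf(x)=\frac{f(x)-f(z)}{e_z(x)}
\]
extends to a continuous function on $I$. Its value at $z$ is the \emph{boundary derivative} $\partial_zf$. If both endpoints are active, this is a multiple of the derivative with respect to the scale function, as for diffusions. For stable processes $e_z(x)$ can be replaced by a power of $|x-z|$.

\begin{definition}
A \emph{datum} at $z\in B$ is a triple $\theta_z=(m_z,\kappa_z,\rho_z)$ of two non-negative numbers and a measure on $I$ with $m_z+\kappa_z+\rho_z(I)=1$. Put $r_z=\rho_z(\{z\})$ and $\mu_z=\rho_z/e_z$ on $I\setminus\{z\}$, and define
\begin{equation}\label{eq:Phi}
\begin{split}
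\Phi_zf&=m_zAf(z)+\kappa_zf(z)-\int_IQ_zf\,\dd\rho_z\\
&=m_zAf(z)+\kappa_zf(z)-r_z\partial_zf-\int\big(f(y)-f(z)\big)\,\mu_z(\dd y).
\end{split}
\end{equation}
The datum is \emph{proper} if $m_z+r_z>0$ or $\mu_z$ is infinite, and \emph{Dirichlet} if it equals $(0,1,0)$. A family $\theta=(\theta_z)_{z\in B}$ is \emph{admissible} if each datum is proper or Dirichlet. In that case $\Omega$ denotes $I$ without the Dirichlet endpoints, and $(A,\theta)$ is the restriction of $A$ to
\[
\D(A,\theta)=\{f\in\D(A):Af\in C_0(\Omega),\ \Phi_zf=0\text{ for }z\in B\}.
\]
\end{definition}

No condition is imposed at an inactive endpoint. Table \ref{tab} lists some examples.

\begin{table}
\centering
\begin{tabular}{|l|l|l|}
\hline
Behaviour at $z$&Non-zero parameters&Boundary condition\\\hline
killing (D)&$\kappa$&$f(z)=0$\\
reflecting (N$^*$)&$r$&$\partial_zf=0$\\
elastic (Robin)&$\kappa,r$&$r\partial_zf=\kappa f(z)$\\
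sticky&$m,r$&$r\partial_zf=mAf(z)$\\
restarting inside&$\mu$, infinite&$\int(f-f(z))\,\dd\mu=0$\\\hline
\end{tabular}
\caption{\label{tab}Special cases of \eqref{eq:Phi}. No-flux and fast-forwarding conditions (N) are identified in Section \ref{sec:frac}.}
\end{table}

\begin{theorem}\label{thm:main}
Let $Y$ be any L\'evy process.
\begin{enumerate}
\item[(i)] For every admissible $\theta$, $(A,\theta)$ generates a Feller semigroup $(P(t))_{t\ge0}$ on $C_0(\Omega)$.
\item[(ii)] Let $I\setminus B\subset\Omega\subset I$. If the generator of a Feller semigroup on $C_0(\Omega)$ is a restriction of $A$, then it equals $(A,\theta)$ for an admissible $\theta$.
\item[(iii)] If $B=\{-1,1\}$ and $\Omega=I$, then $\theta$ is determined by the semigroup.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:forward}
Suppose that $B=\{-1,1\}$, that $Y_\zeta$ has a density, and that $\theta$ is admissible. The adjoint semigroup leaves $L_1(I)$ invariant if and only if $m_{-1}=m_1=0$. Its restriction $(P^*(t))_{t\ge0}$ is then a positive, strongly continuous contraction semigroup. A pair $(u,w)$ of $L_1$ functions lies in the graph of its generator if and only if there are numbers $j_{\pm1}$ with
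\begin{equation}\label{eq:forward}
\int_I(u\,Af-wf)\,\dd x=\sum_{z\in B}j_z\Phi_zf\qquad\text{for all }f\in\D(A).
\end{equation}
\end{theorem}

Testing \eqref{eq:forward} with $f\in C_c^\infty(-1,1)$ shows that the forward equation reads $u'(t)=L^*u(t)+\sum_zj_z(t)\mu_z$ in $(-1,1)$, where $u$ is extended by zero.

\subsection{Connection to stochastic processes}

The process generated by $(A,\theta)$ is identified as a limit of finite state processes. Let $h=2/n$, and let $Y^h$ be any compound Poisson processes on $h\mathbb Z$ such that $Y^h_1\to Y_1$ in law. Such approximations always exist. A superscript $h$ indicates an object built from $Y^h$ on the grid $I_h=I\cap(-1+h\mathbb Z)$, but $B$ always refers to $Y$. Let $A_h$ be the rate matrix of the reflected chain $V^h$.

We obtain a rate matrix $G_h$ from $A_h$ by changing only the behaviour at the points $z\in B$. Either the state $z$ is deleted, so that a particle arriving there is killed; then we put $\theta^h_z=(0,1,0)$. Or the row of $z$ is replaced by
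\[
G_hf(z)=\sum_{y\ne z}q^h_z(y)\big(f(y)-f(z)\big)-q^h_z(\dagger)f(z)
\]
with arbitrary non-negative rates; then we put
\[
\theta_z^h=\frac{\big(1,\ q^h_z(\dagger),\ \sum_{y\neq z}e^h_z(y)q^h_z(y)\delta_y\big)}{1+q^h_z(\dagger)+\sum_{y\neq z}e^h_z(y)q^h_z(y)} .
\]
Convergence of data means convergence of the two numbers and weak convergence of the measure. The set of data is compact.

For the forward equation, let $\mathcal J_h$ spread the mass at each lattice point $x$ uniformly over $[x-h/2,x+h/2]$, and let $\pi_h\varphi$ be the masses that $\varphi\in L_1(I)$ gives to these cells. We use the local limit condition
\begin{equation}\label{eq:LL}
\mathcal J_h(\text{law of }Y^h_\zeta)\to\text{density of }Y_\zeta\quad\text{in }L_1(\R).
\end{equation}

\begin{theorem}\label{thm:approx}
Let $Y$ be any L\'evy process.
\begin{enumerate}
\item[(i)] Let $\theta$ be admissible, let the deleted states be its Dirichlet endpoints, and suppose $\theta^h_z\to\theta_z$ for $z\in B$. Then for $g\in C_0(\Omega)$ and $t_0>0$,
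\[
\sup_{t\le t_0}\ \max_{x\in I_h\cap\Omega}\big|e^{tG_h}g(x)-P(t)g(x)\big|\to0 .
\]
The chains started at $x_h\to x\in\Omega$ converge in law, in the Skorokhod topology, to the Feller process of $(A,\theta)$ started at $x$.
\item[(ii)] For every admissible $\theta$ there are explicit rates that satisfy the hypothesis of (i).
\item[(iii)] Suppose $B=\{-1,1\}$ and no state is deleted. If $e^{tG_h}$ converges as in (i) to a Feller semigroup on $C(I)$, then its generator is $(A,\theta)$ with both data proper, and $\theta^h\to\theta$.
\item[(iv)] In the situation of (i), suppose that $B=\{-1,1\}$, $m_{\pm1}=0$ and \eqref{eq:LL} holds. Then $\mathcal J_h\big((\pi_h\varphi)e^{tG_h}\big)\to P^*(t)\varphi$ in $L_1$ for every $\varphi\in L_1(I)$, uniformly for $t\le t_0$.
\end{enumerate}
\end{theorem}

Here killed particles are sent to the point at infinity of $\Omega$, which is isolated if $\Omega$ is compact. We work on the grid and do not use the interpolated semigroups of \cite{BKS,BKT1}.

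\section{L\'evy operators with boundary conditions}

\subsection{The domain of L\'evy operators}\label{sec:domain}

For $z\in B$ put $v_{\lambda,z}(\delta)=\PP(\sup_{t\le\zeta/\lambda}zY_t\le\delta)$ and $v_z=v_{1,z}$. Since $z$ is active, $v_{\lambda,z}(\delta)\to0$ as $\delta\to0$. We have
\begin{equation}\label{eq:mod}
1-k_{\lambda,z}(x)\le v_{\lambda,z}(|x-z|),\qquad|k_{\lambda,z}(x)-k_{\lambda,z}(y)|\le v_{\lambda,z}(|x-y|).
\end{equation}
Indeed, before $\sigma_z$ the path is pushed only towards $z$, so $zY_t\le zV^x_t-zx\le|x-z|$. This gives the first bound. If $x$ is closer to $z$ than $y$, then $V^x$ reaches $z$ first, and at that time $V^y$ is within $|x-y|$ of $z$. The strong Markov property gives the second bound.

So $k_{\lambda,z}$ is continuous. By the strong Markov property and Lemma \ref{lem:dynkin}(ii), $k_{\lambda,z}$ and $R_\lambda g$, $g\in C(I)$, belong to $\D(A)$, with $(\lambda-A)k_{\lambda,z}=0$ and $(\lambda-A)R_\lambda g=g$.

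Let $\sigma=\min_{z\in B}\sigma_z$, with $\sigma=\infty$ if $B$ is empty, and put
\[
R^0_\lambda g(x)=\E^x\int_0^\sigma e^{-\lambda t}g(V_t)\,\dd t,\qquad u_{\lambda,z}(x)=\E^x\big[e^{-\lambda\sigma};V_\sigma=z\big].
\]
Then $\lambda R^0_\lambda1+\sum_zu_{\lambda,z}=1$ and
\begin{equation}\label{eq:first}
k_{\lambda,w}=\sum_{z\in B}k_{\lambda,w}(z)u_{\lambda,z},\qquad R_\lambda g=R^0_\lambda g+\sum_{z\in B}R_\lambda g(z)\,u_{\lambda,z}.
\end{equation}
The matrix $(k_{\lambda,w}(z))$ has size at most two, unit diagonal and other entries in $[0,1)$, so it is invertible. Hence $u_{\lambda,z},R^0_\lambda g\in\D(A)$, $(\lambda-A)u_{\lambda,z}=0$ and $(\lambda-A)R^0_\lambda g=g$.

\begin{lemma}\label{lem:rep}
For $f\in\D(A)$ and $\lambda>0$,
$f=R^0_\lambda(\lambda f-Af)+\sum_{z\in B}f(z)u_{\lambda,z}$.
\end{lemma}
\begin{proof}
The difference $d$ of the two sides vanishes on $B$ and satisfies $Ad=\lambda d$. Suppose it has a positive maximum at $x_0\notin B$. Choose $c>0$ and a small $\delta>0$ with $Ad\ge c$ within distance $2\delta$ of $x_0$.

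If $|x_0|<1$, let $\tau=1\wedge\inf\{t:|Y_t|>\delta\}$. Lemma \ref{lem:dynkin}(i) gives $0\ge\E\tilde d(x_0+Y_\tau)-d(x_0)\ge c\,\E\tau>0$, a contradiction.

If $x_0=1$, let $\tau=1\wedge\inf\{t:Y_t\notin[-\delta,0]\}$. Since $1$ is not active, $\tau>0$ almost surely by Blumenthal's zero-one law. For $1-\delta<x<1$ the same lemma gives $d(1)-d(x)\ge c\,\E\tau$, which is impossible as $x\to1$. The case $x_0=-1$ is symmetric. Thus $d\le0$, and likewise $-d\le0$.
\end{proof}

Consequently, every Feller process on $I$ that has the law of $V$ up to and including time $\sigma$ falls under Theorem \ref{thm:main}(ii): its resolvent has the form $R^0_\lambda g+\sum_za_zu_{\lambda,z}$, and this lies in $\D(A)$.

The next estimate is the key to all three theorems. It is proved in Section \ref{sec:key}. We write $\omega_g$ for the modulus of continuity of $g$.

\begin{proposition}\label{prop:key}
Let $g\in C(I)$ and $f=R_1g-\sum_{w\in B}c_wk_w$. For $z\in B$ and $0<|x-z|\le\delta$,
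\[
|Q_zf(x)-c_z|\le\omega_g(\delta)+|c_{-z}|\,\frac{v_{-z}(\delta)}{e_z(-z)},
\]
where the last term is absent if $-z\notin B$. The same holds on $I_h$ for the objects built from $Y^h$.
\end{proposition}

\begin{corollary}\label{cor:green}
For $f\in\D(A)$ the limits $\partial_zf$, $z\in B$, exist and
\[
f=R_1(f-Af)-\sum_{z\in B}(\partial_zf)\,k_z .
\]
In particular, the generator of $V$ is the restriction of $A$ by the conditions $\partial_zf=0$, $z\in B$. If $B=\{-1,1\}$ and $s(x)=\PP^x(\sigma_1<\sigma_{-1})$ is the scale function, then $s/e_{-1}$ and $(1-s)/e_1$ have finite positive limits at $-1$ and $1$, respectively.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:rep} and \eqref{eq:first}, $f-R_1(f-Af)$ is a linear combination of the $k_w$. Proposition \ref{prop:key} identifies the coefficients.

Let $B=\{-1,1\}$. Then $Y$ is not identically zero, so $\sup_x\E^x\sigma<\infty$. Since $0\le s-u_{\lambda,1}\le\lambda\sup_x\E^x\sigma$ and $Au_{\lambda,1}=\lambda u_{\lambda,1}$, letting $\lambda\to0$ shows that $s\in\D(A)$. Moreover
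\[
s\ge u_{1,1}=\frac{k_1-k_1(-1)k_{-1}}{1-k_1(-1)k_{-1}(1)} .
\]
Here $\partial_{-1}k_1=0$ and $\partial_{-1}k_{-1}=-1$, while $k_1(-1)>0$ because $Y$ can move upwards. Hence $\partial_{-1}s>0$. The other endpoint is symmetric.
\end{proof}

\subsection{The range of L\'evy operators}

Fix an admissible $\theta$. For $z,w\in B$ define
\[
N^\lambda_zg=-\Phi_zR^0_\lambda g=m_zg(z)+\int_IQ_z(R^0_\lambda g)\,\dd\rho_z,\qquad M_\lambda(z,w)=\Phi_zu_{\lambda,w}.
\]
Each $N_z^\lambda$ is a positive functional on $C(I)$, hence a finite measure. For $w\neq z$ we have $M_\lambda(z,w)=-\int Q_zu_{\lambda,w}\,\dd\rho_z\le0$. The row sums of $M_\lambda$ are
\[
b_z(\lambda)=\Phi_z(1-\lambda R^0_\lambda1)=\kappa_z+\lambda N^\lambda_z1 .
\]
For a Dirichlet datum $N_z^\lambda=0$ and $b_z=1$.

\begin{lemma}\label{lem:growth}
If $\theta_z$ is proper, then $b_z(\lambda)>0$ for all $\lambda>0$, and $b_z(\lambda)\to\infty$ as $\lambda\to\infty$.
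\end{lemma}
\begin{proof}
The function $\lambda R^0_\lambda1=1-\E^{\,\cdot}e^{-\lambda\sigma}$ increases to $1$ on $I\setminus B$, and
\[
\lambda N^\lambda_z1=\lambda m_z+r_z\partial_z(\lambda R^0_\lambda1)+\int\lambda R^0_\lambda1\,\dd\mu_z .
\]
This tends to infinity if $m_z>0$ or $\mu_z$ is infinite. For the case $r_z>0$ we show that the non-decreasing quantity $\partial_z(\lambda R^0_\lambda1)$ is unbounded. Suppose it is at most $K$. By positivity, $|\partial_zR^0_\lambda g|\le K\|g\|/\lambda$. Lemma \ref{lem:rep} applied to $f-f(z)$ then gives, for $f\in\D(A)$ and $\lambda\ge1$,
\[
|\partial_zf|\le K\big(2\|f\|+\|Af\|/\lambda\big)+2\|f\|\,\partial_zu_{1,-z},
\]
with the last term absent if $-z\notin B$. Letting $\lambda\to\infty$, we see that $\partial_z$ is bounded in the supremum norm. It vanishes on the dense set $\mathcal C$, and so on $\D(A)$. This contradicts $\partial_ze_z=1$.

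Finally, $N^\lambda_z1$ is non-increasing in $\lambda$ and positive for large $\lambda$, so it is always positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The matrix $M_\lambda$ has non-positive off-diagonal entries and positive row sums. By considering an extreme component of $a$ in $M_\lambda a=y$, we find that $M_\lambda$ is invertible and
\begin{equation}\label{eq:M}
M_\lambda^{-1}\ge0,\qquad\max_z|(M_\lambda^{-1}y)_z|\le\max_z|y_z|/b_z(\lambda).
\end{equation}
By Lemma \ref{lem:rep}, for $g\in C(I)$ the problem $\lambda f-Af=g$, $\Phi_zf=0$ $(z\in B)$ has the unique solution
\begin{equation}\label{eq:S}
S_\lambda g=R^0_\lambda g+\sum_{z\in B}(M_\lambda^{-1}N^\lambda g)_z\,u_{\lambda,z}.
\end{equation}
The operator $S_\lambda$ is positive. Since $\lambda N_z^\lambda1\le b_z(\lambda)$, \eqref{eq:M} gives $\lambda S_\lambda1\le1$. It maps $C(I)$ into $C_0(\Omega)$, and its restriction to $C_0(\Omega)$ is the resolvent of $(A,\theta)$.

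For $g\in\mathcal C\cap C_0(\Omega)$, uniqueness gives
\[
\lambda S_\lambda g-g=S_\lambda Ag-\sum_{z\in B}(M_\lambda^{-1}\Phi g)_z\,u_{\lambda,z}.
\]
At Dirichlet endpoints $\Phi_zg=0$. So the right-hand side tends to zero uniformly as $\lambda\to\infty$, by \eqref{eq:M} and Lemma \ref{lem:growth}. Thus $\D(A,\theta)$ is dense in $C_0(\Omega)$, and the Hille--Yosida Theorem applies.
\end{proof}

\subsection{The completeness of the boundary conditions}\label{sec:complete}

\begin{lemma}\label{lem:proper}
Let $z\in B\cap\Omega$. If $\Phi_z$ vanishes on a subspace of $\D(A)$ that is dense in $C_0(\Omega)$, then $\theta_z$ is proper.
\end{lemma}
\begin{proof}
Otherwise $m_z=r_z=0$ and $\mu_z$ is finite. Then $(\kappa_z+\mu_z(I\setminus\{z\}))f(z)=\int f\,\dd\mu_z$ on a dense set, and hence for all $f\in C_0(\Omega)$. Letting $f$ decrease to $1_{\{z\}}$ gives $\kappa_z=0$ and $\mu_z=0$. This contradicts the normalisation of $\theta_z$.
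\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $p_t(x,\dd y)$ be the kernel of the semigroup and let $z\in B\cap\Omega$. For $f$ in the domain of the generator,
\[
\frac{p_tf(z)-f(z)}t+\frac{1-p_t(z,\Omega)}t\,f(z)-\int Q_zf(y)\,\frac{e_z(y)p_t(z,\dd y)}t=0 .
\]
Normalise the triple $\big(1,\ t^{-1}(1-p_t(z,\Omega)),\ t^{-1}e_z\,p_t(z,\cdot)\big)$ to a datum, and choose $t_n\to0$ along which it converges to some $\theta_z$. This choice does not depend on $f$. Since $Q_zf\in C(I)$, the limit of the normalised identity is $\Phi_zf=0$. By Lemma \ref{lem:proper}, $\theta_z$ is proper.

At the points of $I\setminus\Omega$ take the Dirichlet datum. The generator is then a restriction of $(A,\theta)$. Both operators are generators, so they are equal.
\end{proof}

\begin{lemma}\label{lem:atoms}
If $B=\{-1,1\}$, then $N^\lambda_z(\{z\})=m_z$ and $N^\lambda_z(\{-z\})=0$.
\end{lemma}
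\begin{proof}
Fix $t>0$. Almost surely $V$ is continuous at $t$. If $V_t=-1$, there is therefore no push from above on some interval $[t-\epsilon,t]$, so $Y_t-Y_s\le V_t-V_s\le0$ for $s$ in that interval. The process $Y_t-Y_{(t-s)-}$, $s\le t$, has the law of $Y$, and $1$ is active. So this event is null. By symmetry, $R_\lambda(x,B)=0$ for all $x\in I$.

Applying $\partial_z$ to \eqref{eq:first} and using Corollary \ref{cor:green} gives
\[
\partial_zR^0_\lambda g=-\sum_w(\partial_zu_{\lambda,w})R_\lambda g(w).
\]
Hence the measure $g\mapsto\partial_zR_\lambda^0g$ does not charge $B$. Neither do the measures $R^0_\lambda(y,\cdot)$. The claim follows from the definition of $N_z^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\theta$ and $\theta'$ give the same operator. Then $\Phi'_z$ vanishes on the common kernel of $\Phi_{\pm1}$, so $\Phi'_z=a\Phi_z+a'\Phi_{-z}$. Apply this to $u_{\lambda,-z}$, which decreases in $\lambda$. As $\lambda\to\infty$, the values of $\Phi'_z$ and $\Phi_z$ stay bounded, while $\Phi_{-z}u_{\lambda,-z}\ge b_{-z}(\lambda)\to\infty$. Hence $a'=0$.

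Lemma \ref{lem:atoms} now gives $m'_z=am_z$. Testing with $f=1$ gives $\kappa_z'=a\kappa_z$. Testing with those $f\in\mathcal C$ that vanish near $z$ gives $\rho'_z=a\rho_z$ off $z$, and $f=e_z$ gives equality at $z$. By normalisation, $a=1$.
\end{proof}

\subsection{The forward equation}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Let $0\le\varphi\in L_1(I)$ and $\xi=\varphi S_\lambda$. By \eqref{eq:S} and Lemma \ref{lem:atoms},
\[
\xi(\{z\})=m_z\sum_wM_\lambda^{-1}(w,z)\int_I\varphi\,u_{\lambda,w}\,\dd x .
\]
If $m_z>0$, this is positive for $\varphi=1$, so $L_1$ is not invariant.

Let $m_{\pm1}=0$, so that $\xi(B)=0$. For $\lambda'>\lambda$, the resolvent identity and $S_{\lambda'}\ge R^0_{\lambda'}$ give
\begin{equation}\label{eq:lower}
\xi\ge(\lambda'-\lambda)\,\xi R^0_{\lambda'} .
\end{equation}
The kernel $R^0_{\lambda'}$ is dominated by the resolvent kernel $U_{\lambda'}$ of $Y$, so the right-hand side is absolutely continuous. As $\lambda'\to\infty$ its mass tends to $\xi(I\setminus B)=\xi(I)$. Hence $\xi\in L_1$.

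The measures $\lambda\varphi S_\lambda$ and $\lambda\varphi U_\lambda$ have mass at most $\|\varphi\|_1$. Both dominate $\lambda\varphi R^0_\lambda$, whose mass tends to $\|\varphi\|_1$ as $\lambda\to\infty$. Since $\lambda\varphi U_\lambda\to\varphi$ in $L_1$, also $\lambda\varphi S_\lambda\to\varphi$. By the Hille--Yosida Theorem, $\varphi\mapsto\varphi S_\lambda$ is the resolvent of a positive, strongly continuous contraction semigroup on $L_1$. By uniqueness of Laplace transforms it is the restriction of the adjoint semigroup.

Finally, $(u,w)$ is in the graph of the generator exactly when $u=(u-w)S_1$. This says that the left-hand side of \eqref{eq:forward} vanishes on $S_1C(I)$, which is the common kernel of $\Phi_{\pm1}$.
\end{proof}

\section{Convergence of the semigroups and processes}

The proofs of \eqref{eq:mod} and \eqref{eq:first} apply to $Y^h$ without change. Convergence of functions on $I_h$ means that the maximal difference on $I_h$ tends to zero.

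\begin{lemma}\label{lem:conv}
For $z\in B$, $g\in C(I)$ and $\lambda,\delta>0$ we have $\limsup_hv^h_{\lambda,z}(\delta)\le v_{\lambda,z}(\delta)$ and
\[
R^h_\lambda g\to R_\lambda g,\qquad k^h_{\lambda,z}\to k_{\lambda,z},\qquad R^{0,h}_\lambda g\to R^0_\lambda g .
\]
\end{lemma}
\begin{proof}
The processes $Y^h$ converge in law to $Y$ in the Skorokhod topology \cite[Theorem 15.17]{Kallenberg}. The first claim follows from the Portmanteau Theorem. For the others it suffices to evaluate along grid points $x_h\to x$, because the limits are continuous. Then $V^h$ converges in law to $V$, which gives the convergence of $R_\lambda^hg$.

Let $\Delta=\inf_{t\le\zeta/\lambda}|V_t-z|$. Stopping when $|V-z|$ first falls below $\delta$ and using \eqref{eq:mod}, we get
\[
0\le1-k_{\lambda,z}(x)-\PP^x(\Delta\ge\delta)\le v_{\lambda,z}(\delta).
\]
The same holds for the chain, and $\Delta^h\to\Delta$ in law. So for every $\delta$ that is not an atom of $\Delta$,
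\[
\limsup_h|k^h_{\lambda,z}(x_h)-k_{\lambda,z}(x)|\le2v_{\lambda,z}(\delta).
\]
Let $\delta\to0$. The last claim follows from \eqref{eq:first}.
\end{proof}

Write $S^h_\lambda g=(\lambda-G_h)^{-1}g$, with value zero at deleted states.

\begin{proposition}\label{prop:limit}
Let $g\in C(I)$, and suppose that $\theta^h\to\theta$ along some sequence, where $\theta$ need not be admissible. Then along a subsequence $S_1^hg\to f$, where $f\in\D(A)$, $f-Af=g$ and $\Phi_zf=0$ for $z\in B$.
\end{proposition}
\begin{proof}
Put $f_h=S^h_1g$, so that $\|f_h\|\le\|g\|$. The function $f_h-R_1^hg$ is annihilated by $1-A_h$ off $B$. Such functions form a space of dimension $|B|$, because $1-A_h$ is invertible, and the $k^h_w$ form a basis of it. Hence
\[
f_h=R^h_1g-\sum_{w\in B}c^h_wk^h_w .
\]
The matrices $(k_w^h(z))$ converge to an invertible matrix, so the $c^h_w$ are bounded. Along a subsequence $c^h_w\to c_w$. By Lemma \ref{lem:conv}, $f_h\to f=R_1g-\sum_wc_wk_w$, and $f-Af=g$.

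We claim that $Q^h_zf_h-Q_zf\to0$ uniformly on $I_h\setminus\{z\}$. For $|x-z|\ge\delta$ this holds because $e^h_z\to e_z$ and $e_z$ is bounded below there. For $|x-z|\le\delta$, Proposition \ref{prop:key} and Lemma \ref{lem:conv} bound the upper limit of the difference by $2\omega_g(\delta)+Cv_{-z}(\delta)$, with the last term absent if $-z\notin B$. This bound tends to zero with $\delta$.

The equation for $f_h$ at $z$, after normalisation, is
\[
m^h_z\big(f_h(z)-g(z)\big)+\kappa^h_zf_h(z)-\int Q^h_zf_h\,\dd\rho^h_z=0 .
\]
This also holds at a deleted state. The measure $\rho_z^h$ does not charge $z$, and $Q_zf$ is continuous. Passing to the limit gives $\Phi_zf=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
(i) The limit in Proposition \ref{prop:limit} must be $S_1g$. Hence $S^h_1g\to S_1g$ for every $g\in C(I)$. The Trotter--Kato Theorem for varying spaces \cite[Theorem 1.6.1]{EK} gives convergence of the semigroups, and \cite[Theorem 4.2.11]{EK} gives convergence of the processes.

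(ii) Delete the Dirichlet endpoints. At a proper endpoint let $\bar\rho_z^h$ be the image of $\rho_z$ under rounding to a nearest point of $I_h\setminus\{z\}$, and set
\[
q^h_z(y)=\frac{\bar\rho^h_z(\{y\})}{(m_z+h)\,e^h_z(y)},\qquad q^h_z(\dagger)=\frac{\kappa_z}{m_z+h}.
\]
Then $\theta^h_z=(m_z+h,\kappa_z,\bar\rho^h_z)/(1+h)\to\theta_z$. The function $e_z^h$ is computed by solving one linear system.

(iii) The resolvents $S_1^h$ converge to the resolvent of the limit semigroup. Let $\theta$ be any limit point of $\theta^h$. By Proposition \ref{prop:limit}, the limit generator is a restriction of $A$, and $\Phi_{\pm1}$ vanish on its domain. By Lemma \ref{lem:proper} both data are proper, so the generator is $(A,\theta)$. By Theorem \ref{thm:main}(iii) there is only one limit point.

(iv) Let $\varphi\ge0$, $\xi^h=(\pi_h\varphi)S^h_1$ and $\xi=\varphi S_1$. By \cite[Theorem 1.6.1]{EK} it suffices to show that $\mathcal J_h\xi^h\to\xi$ in $L_1$. The proof of (i) gives weak convergence of measures, so we only need relative compactness in $L_1(\R)$.

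For $\lambda>1$ put $\eta^h=(\lambda-1)\xi^hR^{0,h}_\lambda$. As in \eqref{eq:lower}, $\eta^h\le\xi^h$. By Lemma \ref{lem:conv} the mass of $\xi^h-\eta^h$ converges to $\int(1-(\lambda-1)R^0_\lambda1)\,\dd\xi$. This is arbitrarily small for large $\lambda$, since $\xi(B)=0$. It therefore suffices to prove that $(\mathcal J_h\eta^h)$ is relatively compact for fixed $\lambda$.

Let $U^h_\lambda$ be the $\lambda$-potential measure of $Y^h$, so that $U_1^h$ is the law of $Y^h_\zeta$. Let $\tau$ be the exit time of $x+Y^h$ from $(-1,1)$. Then
\[
R^{0,h}_\lambda(x,\cdot)=\big(\delta_x-\E[e^{-\lambda\tau}\delta_{x+Y^h_\tau}]\big)*U^h_\lambda,\qquad U^h_\lambda=\big(\delta_0-(\lambda-1)U^h_\lambda\big)*U^h_1 .
\]
Hence $\mathcal J_h\eta^h=\gamma^h*\mathcal J_hU_1^h$ for signed measures $\gamma^h$ of total variation at most $4\lambda\|\varphi\|_1$. By \eqref{eq:LL}, these functions are equicontinuous under translations in $L_1$. They are bounded in $L_1$ and supported in $[-2,2]$, so the Kolmogorov--Riesz Theorem applies.
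\end{proof}

\section{Fractional derivatives and Gr\"unwald-type approximations}\label{sec:frac}

\subsection{Two-sided fractional derivative operators}

Let $Y$ be strictly stable of index $\alpha\in(0,2)$ with $0<\PP(Y_1>0)<1$. Both endpoints are active. Put $\beta_z=\alpha\PP(zY_1>0)$. By \cite{Rogozin}, $s'(x)$ is a multiple of $(1+x)^{\beta_{-1}-1}(1-x)^{\beta_1-1}$. Corollary \ref{cor:green} therefore shows that, for a constant $c>0$,
\begin{equation}\label{eq:stable}
\partial_zf=c\lim_{x\to z}\frac{f(x)-f(z)}{|x-z|^{\beta_z}},
\end{equation}
and that the measures allowed in \eqref{eq:Phi} are, up to normalisation, those with $\int|y-z|^{\beta_z}\mu_z(\dd y)<\infty$.

Now let $1<\alpha<2$ and $L=pD^\alpha_++qD^\alpha_-$, where $D^\alpha_\pm$ has symbol $(\pm ik)^\alpha$, $p,q\ge0$ and $p+q=1$. Define the \emph{flux}
\[
Jf=K*D\tilde f,\qquad K(x)=\frac{p1_{x>0}+q1_{x<0}}{\Gamma(2-\alpha)}\,|x|^{1-\alpha},
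\]
where $D\tilde f$ is the compactly supported distributional derivative. Then $DJf=L\tilde f$, so for $f\in\D(A)$ the flux extends from $(-1,1)$ to a function in $C^1(I)$. Consider the conditions
\[
\mathrm D:\ f(z)=0,\qquad\mathrm N:\ Jf(z)=0,\qquad\mathrm N^*:\ f(x)-f(z)=o(|x-z|^{\beta_z}).
\]
For $q=1$ they reduce to the conditions of \cite{BKS}.

\begin{corollary}
For all $p,q$ and each of the nine combinations of $\mathrm D$, $\mathrm N$ and $\mathrm N^*$, the operator $A=DJ$ generates a Feller semigroup on $C_0(\Omega)$, and the adjoint problem is well-posed in $L_1(I)$.
\end{corollary}
\begin{proof}
By \eqref{eq:stable} and Theorems \ref{thm:main} and \ref{thm:forward}, it suffices to show that N is given by a proper datum with $m_z=0$. By symmetry let $z=-1$.

If $q=0$, then $\beta_{-1}=\alpha-1$, and $f-f(-1)$ is the left-sided fractional integral of order $\alpha-1$ of $Jf$. So $Jf(-1)$ is a positive multiple of $\partial_{-1}f$, and N coincides with N$^*$.

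If $q>0$, then $\beta_1<1$ and so $\beta_{-1}>\alpha-1$. Take $\varphi\in C_c^\infty(1,2)$ with integral one. Put $\varphi_\epsilon(x)=\epsilon^{-1}\varphi((1+x)/\epsilon)$ and $K_\epsilon(y)=\int K(x-y)\varphi_\epsilon(x)\,\dd x$. Then
\[
\int Jf\,\varphi_\epsilon\,\dd x=-\int_{-1}^\infty\big(\tilde f(y)-f(-1)\big)K_\epsilon'(y)\,\dd y .
\]
By scaling, $|K'_\epsilon(y)|\le C(1+y)^{-\alpha}$ uniformly in $\epsilon$. By \eqref{eq:stable}, $|\tilde f(y)-f(-1)|\le C\min\{1,(1+y)^{\beta_{-1}}\}$. Dominated convergence gives
\[
Jf(-1)=\frac{q(\alpha-1)}{\Gamma(2-\alpha)}\int_{-1}^\infty\frac{\tilde f(y)-f(-1)}{(1+y)^\alpha}\,\dd y .
\]
So N has $m=\kappa=r=0$, and $\mu$ is proportional to $(1+y)^{-\alpha}\dd y+\frac{2^{1-\alpha}}{\alpha-1}\delta_1$. This measure is infinite and integrates $e_{-1}$.
\end{proof}

With $\mathcal G^\alpha_j=(-1)^j\binom\alpha j$, the shifted Gr\"unwald operator
\[
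L_hf(x)=h^{-\alpha}\sum_{j\ge0}\mathcal G^\alpha_j\big(pf(x-(j-1)h)+qf(x+(j-1)h)\big)
\]
generates a process $Y^h$ to which Theorem \ref{thm:approx} applies. It also satisfies \eqref{eq:LL}. Indeed, its symbol $\psi_h$ converges pointwise to that of $L$, and for $|kh|\le\pi$,
\[
\operatorname{Re}\psi_h(k)=\Big(\frac2h\sin\frac{|kh|}2\Big)^\alpha\cos\Big(\frac{\alpha\pi}2+\Big(1-\frac\alpha2\Big)|kh|\Big)\le-c|k|^\alpha .
\]
By Parseval's identity and dominated convergence, $\|\mathcal J_hU^h_1\|_2^2=\frac1{2\pi}\int_{|kh|\le\pi}|1-\psi_h|^{-2}\,\dd k$ tends to the squared $L_2$ norm of the density of $Y_\zeta$. Together with weak convergence this gives convergence in $L_2$, and then in $L_1$ by Scheff\'e's Lemma.

\subsection{One-sided operators and fast-forwarding}

Let $Y$ be spectrally positive with unbounded variation. It may be transient and may have a Gaussian part.

Condition \eqref{eq:LL} holds for every approximation whose only downward jump is $-h$. By the Wiener--Hopf factorisation, $Y_\zeta^h$ is the sum of $\inf_{t\le\zeta}Y^h_t$ and an independent variable that converges in law. The negative of the infimum is geometric on $h\mathbb N_0$ and converges in law to an exponential variable. After applying $\mathcal J_h$ it therefore converges in $L_1$, and convolution preserves this. By \eqref{eq:mod}, the geometric law also gives $e^h_{-1}(x)\le C(1+x)$ on $I_h$.

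Up to the indexing of the grid, the matrices of \cite{BKS} are special cases of Theorem \ref{thm:approx}. Their Dirichlet conditions delete a state. Their reflecting rows are rows of $A_h$, whose data converge to $(0,0,\delta_z)$ by Theorem \ref{thm:approx}(iii) applied to $G_h=A_h$. Their fast-forwarding row has the rates $-h^{-\alpha}\mathcal G^{\alpha-1}_j\sim c(jh)^{-\alpha}$ for a jump of size $jh$, with the tail collected at $1$. The bound on $e^h_{-1}$ and dominated convergence show that its data converge to the datum of N.

We finish by identifying fast-forwarding at $-1$ in general. Let $\psi(\xi)=\log\E e^{-\xi Y_1}$, and let $\eta\ge0$ be the largest zero of $\psi$. Then
\begin{equation}\label{eq:WH}
\psi(\xi)=(\xi-\eta)\Big(a+d\xi+\int_0^\infty(1-e^{-\xi y})\,\Pi(\dd y)\Big),
\end{equation}
where the second factor is the Laplace exponent of the ascending ladder height process $H$, a subordinator killed at rate $a$ \cite[Section 6.5]{Kyp}. Let $X$ be $Y$ either killed or reflected at $1$, and let $C_t=\int_0^t1_I(X_s)\,\dd s$. The fast-forwarded process is $X$ time-changed by the right inverse of $C$, and killed at time $C_\infty$.

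\begin{proposition}
The fast-forwarded process is the Feller process of $(A,\theta)$, where the condition at $1$ is $f(1)=0$ or $\partial_1f=0$, respectively, and the condition at $-1$ is
\begin{equation}\label{eq:ff}
d\,f'(-1)+\int_0^\infty\big(\tilde f(y-1)-f(-1)\big)\,\Pi(\dd y)-af(-1)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $W$ be the function with Laplace transform $1/\psi$. It vanishes on $(-\infty,0]$, is continuous, and is $C^1$ with $W'>0$ on $(0,\infty)$. Moreover $1-s(x)=W(1-x)/W(2)$, and the kernel $R^0_0$ has density $W(1-x)W(1+y)/W(2)-W(y-x)$ \cite[Chapter 8]{Kyp}. Letting $\lambda\to0$ in Lemma \ref{lem:rep} shows that $\D(A)\subset C^1[-1,1)$. By Corollary \ref{cor:green}, $\partial_{-1}f$ is a positive multiple of $f'(-1)$. Thus \eqref{eq:ff} is of the form \eqref{eq:Phi}. It is proper because unbounded variation means that $d>0$ or $\Pi$ is infinite.

For $g\in C(I)$ and $x\le1$ put $F(x)=\E^x\int_0^\infty e^{-C_t}g(X_t)\,\dd C_t$, and let $F=F(1)$ on $[1,\infty)$. Then $f=F|_I$ is the $1$-resolvent of the fast-forwarded process applied to $g$. A sub-Markov resolvent is determined by its value at $\lambda=1$, so it suffices to show that $f=S_1g$.

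As $Y$ has no negative jumps, the strong Markov property gives $f=R^0_1g+\sum_zf(z)u_{1,z}$. Hence $f\in\D(A)$ and $f-Af=g$. In the killed case $f(1)=0$. In the reflected case $X=V$ up to $\sigma_{-1}$, so $f-R_1g$ is a multiple of $k_{-1}$ and $\partial_1f=0$.

It remains to prove \eqref{eq:ff}. For bounded stopping times $\tau$, the strong Markov property and Fubini's Theorem give
\[
F(x)=\E^x\Big[F(X_\tau)+\int_0^\tau(g-F)(X_t)\,\dd C_t\Big].
\]
By Lemma \ref{lem:dynkin}(ii), $LF=(F-g)1_I$ in $(-\infty,1)$. Let $\mathcal H$ be the generator of $H$. By \eqref{eq:WH}, $L=(D+\eta)\mathcal H$. Since $LF$ is bounded, $\mathcal HF$ is a continuous function on $(-\infty,1)$.

For $x<-1$, $F(x)$ is the expectation of $F$ at the first passage of $x+Y$ above $-1$, with value zero if there is none. This position has the same law for $x+H$. So Lemma \ref{lem:dynkin}(ii), applied to $H$, gives $\mathcal HF=0$ in $(-\infty,-1)$. By continuity, $\mathcal HF(x)\to0$ as $x\downarrow-1$. On $(-1,1)$ we have
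\[
\mathcal HF(x)=d\,f'(x)+\int_0^\infty\big(\tilde f(x+y)-f(x)\big)\,\Pi(\dd y)-af(x).
\]
Since $f\in C^1[-1,1)$, this tends to the left-hand side of \eqref{eq:ff}.
\end{proof}

For recurrent $Y$ without Gaussian part, $a=d=0$ and $\Pi$ has the tail of the L\'evy measure as its density. Then \eqref{eq:ff} is the condition of \cite{BKT1}. In that case fast-forwarding at $1$ has the same law as reflecting \cite[Lemma 2]{Bertoin}, so all six processes of \cite{BKS,BKT2} are recovered.

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Let $V^x$ and $V^z$ be driven by the same path of $Y$, and write $\sigma^x_w$ and $\sigma_w^z$ for their hitting times of $w$. At all times $V^z$ lies between $z$ and $V^x$, and $|V^x-V^z|\le\delta$. In particular the two paths coincide from time $\sigma^x_z$ on. Therefore
\begin{equation}\label{eq:k1}
|R_1g(x)-R_1g(z)|\le\omega_g(\delta)\,\E\int_0^{\sigma^x_z}e^{-t}\,\dd t=\omega_g(\delta)\,e_z(x).
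\end{equation}

Suppose that $w=-z$ belongs to $B$. Then $\sigma^x_w\le\sigma^z_w$. The two times are equal outside the event $\Lambda=\{\sigma^x_w<\sigma^x_z\}$, because there either the paths merge before $V^x$ reaches $w$, or $V^x$ never reaches $w$. On $\Lambda$, at time $\sigma_w^x$, the path $V^z$ is within $\delta$ of $w$. The strong Markov property and \eqref{eq:mod} give
\[
0\le k_w(x)-k_w(z)=\E\big[e^{-\sigma^x_w}e_w\big(V^z_{\sigma^x_w}\big);\Lambda\big]\le v_w(\delta)\,\E\big[e^{-\sigma^x_w};\Lambda\big].
\]
On the other hand,
\[
e_z(x)\ge\E\Big[\int_{\sigma^x_w}^{\sigma^x_z}e^{-t}\,\dd t;\Lambda\Big]=e_z(w)\,\E\big[e^{-\sigma^x_w};\Lambda\big].
\]
Hence
\begin{equation}\label{eq:k2}
0\le k_w(x)-k_w(z)\le\frac{v_w(\delta)}{e_z(w)}\,e_z(x).
\end{equation}

Finally,
\[
f(x)-f(z)-c_ze_z(x)=\big(R_1g(x)-R_1g(z)\big)-c_w\big(k_w(x)-k_w(z)\big),
\]
with the last term absent if $w\notin B$. Dividing by $e_z(x)$ and using \eqref{eq:k1} and \eqref{eq:k2} proves the estimate. Only the ordering of the paths, the strong Markov property and \eqref{eq:mod} were used, so the proof applies equally to $Y^h$ on $I_h$. \qed

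\end{document}
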